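\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{\sc Definition}
\numberwithin{equation}{section}

\title[Higher Rank Actions and Shrinking Targets]{On Higher Rank Actions and the Shrinking Target Properties: Removing Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44, 11J83; Secondary: 42B25}
\keywords{Shrinking targets, Kurzweil's theorem, spherical averages, decoupling}

\begin{document}

\begin{abstract}
For every ergodic $\ZZ^m$-action with $m\ge2$, we show that the monotone shrinking target property is equivalent to the full shrinking target property, when targets are indexed by the integer part of the Euclidean length of the time. The same holds for the $s$-exponent properties. In particular, the theorems of Kurzweil and Tseng hold for linear forms in two or more variables with no monotonicity assumption. With the supremum norm they then fail for every matrix.

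The proof rests on a new overlap inequality for radial sets, a non-tangential form of the spherical maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical Borel--Cantelli lemma says that almost every orbit hits a sequence of targets infinitely often as soon as the measures of the targets have a divergent sum. J.~Kurzweil~\cite{Ku} proved such a lemma in 1955 for translations of a torus by a badly approximable vector or matrix. His targets are concentric balls whose radii decrease.

For a single translation this last assumption cannot be dropped~\cite{Fa}. It is also present in the later refinements of the theorem: the exponent version of J.~Tseng~\cite{Ts}, the criterion of M.~Fuchs and D.~H.~Kim for all circle rotations~\cite{FK}, and the criterion of T.~Kim and V.~Neckrasov for all matrices~\cite{KN}. Tseng ends his paper by asking how large the admissible class of radius sequences can be made.

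In the classical theory, where the matrix is random, monotonicity can be removed in higher dimensions by arithmetic arguments~\cite{Ga,BV2,AR}. We show that for a \emph{fixed} system with at least two time variables it can be removed by a geometric argument. The argument applies to every ergodic action and needs no mixing.

\subsection{Definitions and Examples.}
Let $(T^q)_{q\in\ZZ^m}$ be a measure preserving action on a probability space $(X,\mu)$. Write $|q|$ for the Euclidean norm and $\langle q\rangle=\lfloor|q|\rfloor$. The shell $\{q\in\ZZ^m:\langle q\rangle=Q\}$ has about $Q^{m-1}$ points. A sequence $\{A_Q\}_{Q\in\NN}$ of measurable sets is a \textbf{Borel--Cantelli (BC) sequence} if, for almost every $x$,
$$T^qx\in A_{\langle q\rangle}\quad\text{for infinitely many }q\in\ZZ^m.$$

Suppose now that $X$ is a metric space whose open balls are measurable. A \textbf{radius sequence} is any function $r:\NN\to\RR_{\ge0}$.

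\begin{defn}
Let $s\ge1$. The action has the \textbf{$s$-exponent shrinking target property ($s$STP)} if $\{B(z,r_Q)\}$ is BC for every $z\in X$ and every radius sequence with
\begin{equation}\label{div}
\sum_{Q=1}^\infty Q^{m-1}\mu(B(z,r_Q))^s=\infty.
\end{equation}
It has \textbf{$s$MSTP} if this holds for all non-increasing radius sequences. For $s=1$ we write STP and MSTP.
\end{defn}

A real $d\times m$ matrix $\alpha$ defines the action $T_\alpha^qx=x+\alpha q$ on $\TT^d$ with Haar measure. We write $\|\cdot\|$ for the distance to the nearest integer point in the supremum norm. The matrix is \emph{badly approximable} if $\inf_{q\ne0}|q|^{m/d}\|\alpha q\|>0$.

Kurzweil's theorem says that $T_\alpha$ has MSTP exactly when $\alpha$ is badly approximable. Tseng's theorem says that a circle rotation has $s$MSTP exactly when $\inf_{k\ge1}k^s\|k\alpha\|>0$. For $m=1$ no translation has STP, so MSTP is strictly weaker than STP.

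\subsection{The Main Result}
Given arbitrary measurable sets $A_Q$, let
$$V(y)=\sum_{Q:\ y\in A_Q}Q^{m-1}\in[0,\infty].$$
Up to a constant, this is the number of times $q$ at which $y$ belongs to the target.

\begin{theo}\label{main}
Let $m\ge2$ and let $T$ be an ergodic $\ZZ^m$-action. If
\begin{equation}\label{H}
\limsup_{|q|\to\infty}\frac{V(T^qx)}{|q|^m}>0
\end{equation}
on a set of positive measure, then $\{A_Q\}$ is BC.
\end{theo}

For decreasing sets, (\ref{H}) is clearly also necessary. The condition sees only how often a point is in the target, and not when. Thus the monotone arrangement of the targets is the worst one, and we obtain:

\begin{theo}\label{equiv}
Let $m\ge2$ and $s\ge1$. An ergodic $\ZZ^m$-action has $s$STP $\iff$ it has $s$MSTP. In particular, STP $\iff$ MSTP.
\end{theo}

Call $F\subset\RR^m$ \emph{radial about $\lambda$} if $F=\{x:|x-\lambda|\in S\}$ for some measurable set $S$, and write $|F|$ for its volume. The geometric input is the following.

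\begin{theo}\label{geom}
Let $m\ge2$ and $1\le p<9/8$. For $\lambda$ in a countable set, let $F_\lambda$ be radial about $\lambda$, with $0<|F_\lambda|<\infty$. If the balls $B(\lambda,|F_\lambda|^{1/m})$ are pairwise disjoint, then
$$\int\Big(\sum_\lambda\one_{F_\lambda}\Big)^p\le C_{m,p}\sum_\lambda|F_\lambda|.$$
\end{theo}

By H\"older's inequality, $|\bigcup F_\lambda|\ge c_m\sum|F_\lambda|$. Vitali's lemma then gives two consequences.
\begin{itemize}
\item We have $|\Lambda+F|\ge c_m|\Lambda+F^*|$ for every finite $\Lambda$ and every radial $F$, where $F^*$ is a ball of the same volume.
\item The supremum of the averages of $|f|$ over all radial sets $F$ whose centre is within $|F|^{1/m}$ of $x$ defines an operator bounded on $L^{p}$ for $p>9$.
\end{itemize}
Centring the sets at $x$ recovers, for these exponents, the spherical maximal theorems of Stein~\cite{St} and Bourgain~\cite{Bo}. Their ergodic counterparts, for a fixed function, are due to Jones~\cite{Jo} and Lacey~\cite{La}.

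The case $m\ge3$ is elementary. In the plane one must control tangent circles with no loss of logarithms, and we use the decoupling theorem of Bourgain and Demeter~\cite{BD}. The passage from tangencies to planks, and from planks to decoupling, is due to Wolff~\cite{Wo}. Maldague and Ortiz~\cite{MO} showed that well-spaced circles have fewer tangencies than Wolff's bound allows. The frequency decomposition in Lemma~\ref{planks} follows an idea from~\cite{GG}.

\subsection{An Application.}
For translations we obtain a complete classification.

\begin{theo}\label{tori}
Let $m\ge2$, $d\ge1$ and $s\ge1$. For a real $d\times m$ matrix $\alpha$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T_\alpha$ has $s$STP;
\item[(ii)] $T_\alpha$ has $s$MSTP;
\item[(iii)] $\inf_{k\in\ZZ^d\setminus\{0\}}|k|^{ds/m}\|\alpha^{\mathsf T}k\|>0$.
\end{enumerate}
\end{theo}

\begin{proof} Apply Propositions~\ref{no} and~\ref{yes} below. \end{proof}

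So the answer to Tseng's question in higher rank is that \emph{every} radius sequence satisfying (\ref{div}) is admissible. For $s=1$, condition (iii) says that $\alpha$ is badly approximable, by Khintchine's transference principle~\cite[Ch.~V]{Ca}. Hence:

\begin{coro}[Kurzweil's Theorem without Monotonicity]
Let $m\ge2$, let $\alpha$ be badly approximable, and let $\psi:\NN\to\RR_{\ge0}$ be arbitrary. The set $W$ of $x\in\TT^d$ such that $\|\alpha q-x\|<\psi(\langle q\rangle)$ for infinitely many $q$ is null or conull according as $\sum Q^{m-1}\psi(Q)^d$ converges or diverges.

If $\psi\to0$ and $f$ is a dimension function with $r^{-d}f(r)$ monotone, then $\mathcal H^f(W)$ equals $0$ or $\mathcal H^f(\TT^d)$ according as $\sum Q^{m-1}f(\psi(Q))$ converges or diverges.
\end{coro}

\begin{proof} The convergence statements follow from the obvious cover. The first divergence statement is Theorem~\ref{tori}. Applying it to $f(\psi)^{1/d}$ and using the mass transference principle~\cite{BV1} gives the second. \end{proof}

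For monotone $\psi$ the choice of norm on $\ZZ^m$ is immaterial. Without monotonicity it is decisive: Proposition~\ref{sup} shows that, for the supremum norm, no matrix at all has STP.

\section{Toral Translations That Do Not Have $s$STP}

Implied constants in this section depend only on $m$, $d$ and $s$. The first argument is the dual form of the one in~\cite{Fa,Ts}.

\begin{prop}\label{no}
If (iii) fails, then $T_\alpha$ does not have $s$MSTP.
\end{prop}

\begin{proof}
Choose $k_n\neq0$ with $|k_n|^{ds/m}\|\alpha^{\mathsf T}k_n\|\le2^{-n(1+ds/m)}$. Put $a_n=2^{-n}/|k_n|$ and $R_n=\lceil a_n^{-ds/m}\rceil$. Suppose that $\|x+\alpha q\|<a_n$ for some $q$ with $\langle q\rangle\le R_n$. Then $\|k_n\cdot x\|\lesssim2^{-n}$, so such $x$ form a set of measure $O(2^{-n})$.

Let $r_Q=\max\{a_n:R_n\ge Q\}$. This sequence is non-increasing, and almost no orbit hits the balls $B(0,r_Q)$ infinitely often. Yet $R_n\to\infty$, and each range $R_n/2<Q\le R_n$ contributes $\gtrsim1$ to (\ref{div}).
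\end{proof}

\begin{prop}\label{sup}
For every $m,d\ge1$ and every $\alpha$, there is $\psi$ with $\sum Q^{m-1}\psi(Q)^d=\infty$ such that, for almost every $x$, the inequality $\|\alpha q-x\|<\psi(|q|_\infty)$ has only finitely many solutions.
\end{prop}

\begin{proof}
Take a small $\eta>0$ and an integer $R\ge\eta^{-m-1}$, and let $a^d=\eta R^{1-m}$. For $1\le j\le m$ let
$$P_j=\{\alpha q:q_j=0,\ |q|_\infty\le2R\}.$$
Since $\mu(P_j+B(0,a))\lesssim\eta$, there is $a_j\ge a$ such that $K_j=P_j+B(0,a_j)$ satisfies $\eta\le\mu(K_j)\lesssim\eta$.

By averaging, some point $(x_1,\dots,x_m)$ lies in $\prod_j(Q\alpha e_j+K_j)$ for at least $R\eta^m$ integers $Q\in(R,2R]$. Put $\psi(Q)=a$ for these $Q$. Their contribution to the series is at least $1$.

If $|q|_\infty$ is one of these integers, then $B(\alpha q,a)\subset\pm x_j+K_j+K_j$ for some $j$. Each set $K_j+K_j$ is covered by $O(1)$ translates of $K_j$. So the union of all these balls has measure $O(\eta)$. Do this for $\eta=2^{-n}$ with disjoint ranges $(R,2R]$, and put $\psi=0$ elsewhere.
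\end{proof}

\section{Unions of Radial Sets}

In this section $m\ge2$, and implied constants depend only on $m$ unless indicated. We write $M$ for the Hardy--Littlewood maximal operator.

\subsection{Packed Families}
A \textbf{packed family} $\F$ is a finite collection of bounded sets $F_\lambda$, with $F_\lambda$ radial about $\lambda$ and at positive distance from $\lambda$, together with pairwise disjoint balls $B(\lambda,\rho_\lambda)$ such that $|F_\lambda|\le\rho_\lambda^m$. Put $f=\sum\one_{F_\lambda}$ and $\|\F\|=\int f$.

Cut each $F_\lambda$ into \textbf{pieces}
$$F_i=\{x:|x-\lambda_i|\in S_i\},\qquad S_i\subset[R_i,2R_i),\qquad R_i\in2^\ZZ,$$
with one piece for each scale $R_i$. Primes refer to a second packed family $\F'$.

\begin{lemma}\label{carl}
If $g\ge0$, then $\sum_i|F_i|\inf_{B(\lambda_i,R_i)}g\lesssim\int g$.
\end{lemma}

\begin{proof}
Fix $\lambda$. The pieces with $R_i\ge\rho_\lambda$ have total volume at most $\rho_\lambda^m$, so they contribute $\lesssim\int_{B(\lambda,\rho_\lambda)}g$. A piece with $R_i<\rho_\lambda$ contributes at most a constant times the integral of $g$ over $R_i/2\le|x-\lambda|<R_i$. These annuli are disjoint and lie in $B(\lambda,\rho_\lambda)$.
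\end{proof}

Let $x$ be uniformly distributed on the sphere of radius $t$ about $\lambda$. Let $h=|\lambda-\lambda'|>0$ and $r=|x-\lambda'|$, and let $\varphi$ be the angle between $x-\lambda$ and $\lambda'-\lambda$. Then
\begin{equation}\label{cos}
r^2-(h-t)^2=4ht\sin^2(\varphi/2),\qquad (h+t)^2-r^2=4ht\cos^2(\varphi/2).
\end{equation}
Hence $r$ has density
\begin{equation}\label{ker}
k(t,h,r)=c_m\frac r{ht}\sin^{m-3}\varphi\qquad\text{on }[|h-t|,h+t].
\end{equation}

For $x\in F_i\cap F'_{i'}$, use this notation with $\lambda=\lambda_i$ and $\lambda'=\lambda'_{i'}$. Define the \textbf{depth} of $x$ to be
$$\tau=R_i^{-1}\operatorname{dist}\big(r,\{|h-t|,h+t\}\big)\le2.$$
Small depth means that the two spheres through $x$ are nearly tangent. Put $\kappa=(R'_{i'}/h)^{1/2}$. If $R_i=1$, then (\ref{cos}) gives $\sin\varphi\gtrsim(r\tau/h)^{1/2}$, and so
\begin{equation}\label{kbound}
k\lesssim\kappa^2\quad(m\ge3),\qquad\qquad k\lesssim\kappa\tau^{-1/2}\quad(m=2).
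\end{equation}

\subsection{Planks}
Let $m=2$, and let $\theta$ be a small power of $2$. Divide the unit circle into equal arcs of length about $\theta$, with centres $\omega_j$. For $R\in2^\ZZ$, the \emph{grid $(j,R)$} is the tiling of the plane by rectangles with side $\theta^2R$ along $\omega_j$ and side $\theta R$ along $\omega_j^\perp$, with a vertex at the origin. For fixed $j$ these grids are nested. A \emph{plank} is a set
$$\{(\lambda,t)\in\RR^2\times[1,2]:\lambda+t\omega_j\in\Pi\},$$
where $\Pi$ is a rectangle of the grid $(j,1)$.

We use the following theorem~\cite[Theorem 1.2]{BD}. Suppose that functions $g_\sigma$ on $\RR^3$ have Fourier supports within $O(\delta)$ of the cone $\{(\xi,|\xi|):|\xi|\asymp1\}$, in boundedly overlapping sectors of aperture $O(\delta^{1/2})$. Then
\begin{equation}\label{dec}
\Big\|\sum g_\sigma\Big\|_6\lesssim_\varepsilon\delta^{-\varepsilon}\Big(\sum\|g_\sigma\|_6^2\Big)^{1/2}.
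\end{equation}

\begin{lemma}\label{planks}
Let $\theta\le w\le1$. Let $\nu$ be a finite measure on $\RR^2\times[1,2]$ that gives mass $O(wu+u^2)$ to every ball of radius $u\ge\theta^2$. Then, for every finite set $\mathcal P$ of planks,
$$\theta\sum_{P\in\mathcal P}\nu(P)\lesssim_\varepsilon\theta^{-\varepsilon}\,(w\theta^3\#\mathcal P)^{1/6}\,\|\nu\|^{5/6}.$$
\end{lemma}

\begin{proof}
Majorize the indicator of each plank by an adapted non-negative Schwartz function with Fourier support in the dual box. Let $g_j$ be the sum of these functions over the planks of direction $j$. Then $\sum_j\|g_j\|_6^6\lesssim\theta^3\#\mathcal P$, and $\hat g_j(\xi,\zeta)$ is supported where
$$|\xi\cdot\omega_j|\lesssim\theta^{-2},\qquad|\xi\cdot\omega_j^\perp|\lesssim\theta^{-1},\qquad|\zeta-\xi\cdot\omega_j|\lesssim1.$$

Decompose $g_j$ smoothly into parts $g_j^{N,D}$ on which $|(\xi,\zeta)|\asymp N$ and $|\xi\cdot\omega_j^\perp|\asymp D$. Here $N$ and $D$ are dyadic,
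$$1\le N\lesssim\theta^{-2},\qquad N^{1/2}\lesssim D\lesssim\min(N,\theta^{-1}),$$
and for the least value of $N$, or of $D$, the relation $\asymp$ is replaced by $\lesssim$. We include in each multiplier a smooth cutoff to a dilate of the box above. The kernels of these multipliers have mass $O(1)$.

Fix $N$ and $D$. A given frequency lies in the support of $O((D\theta)^{-1})$ of the multipliers. Indeed, the angular derivative of $\omega\mapsto\zeta-\xi\cdot\omega$ has size $|\xi\cdot\omega^\perp|\asymp D$, which confines $\omega_j$ to $O(1)$ arcs of length $O(1/D)$. For the least value of $D$, the bound $|\xi\cdot\omega_j^\perp|\lesssim N^{1/2}$ does the same.

Divide the directions into $O(N/D)$ groups $\sigma$, each consisting of $O(D/(N\theta))$ consecutive directions. Interpolating between Plancherel's theorem and the triangle inequality in $L^\infty$ gives
$$\Big\|\sum_{j\in\sigma}g_j^{N,D}\Big\|_6\lesssim(D\theta)^{-1/6}\Big(\frac D{N\theta}\Big)^{2/3}\Big(\sum_{j\in\sigma}\|g_j\|_6^6\Big)^{1/6}.$$
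The Fourier support of this sum lies within $O(D^2/N)$ of the cone $|\zeta|=|\xi|$, in a sector of aperture $O(D/N)$ on each nappe. Rescale and apply (\ref{dec}) on each nappe with $\delta=(D/N)^2$. (If $D\asymp N$, the triangle inequality suffices.) By H\"older's inequality, $g^{N,D}=\sum_jg_j^{N,D}$ satisfies
$$\|g^{N,D}\|_6\lesssim\theta^{-\varepsilon}N^{-1/3}D^{1/6}\theta^{-5/6}(\theta^3\#\mathcal P)^{1/6}.$$

Finally, $g^{N,D}=g^{N,D}*\phi_N$ for a Schwartz kernel $\phi_N$ at scale $1/N$. The function $\nu*|\phi_N|$ is $O(wN^2+N)$ and has integral $O(\|\nu\|)$. Hence
$$\Big|\int g^{N,D}d\nu\Big|\lesssim\theta^{-5/6-\varepsilon}(wD+D/N)^{1/6}(\theta^3\#\mathcal P)^{1/6}\|\nu\|^{5/6}.$$
We have $wD+D/N\lesssim w/\theta$, and there are $O(\log^2(1/\theta))$ pairs $(N,D)$.
\end{proof}

\subsection{Removing the Overlaps}
Call a piece $i'$ of $\F'$ a \textbf{neighbour} of the piece $i$ of $\F$ if the two pieces meet, $R'_{i'}\ge R_i$, and $h\ge\min(\rho'_{\lambda'},R_i)$.

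\begin{prop}\label{prune}
For every $\Gamma\ge1$ there are measurable sets $G_i\subset F_i$ such that:
\begin{enumerate}
\item[(a)] $\sum_i|F_i\setminus G_i|\lesssim\Gamma^{-1/6}(\|\F\|+\|\F'\|)$;
\item[(b)] for each $i$, $\sum_{i'}|G_i\cap F'_{i'}|\lesssim\Gamma|F_i|$, the sum being over the neighbours of $i$;
\item[(c)] if $m=2$ and $\theta\in\{1,\frac12,\frac14,\dots\}$, the points of depth in $(\theta^3,8\theta^3]$ contribute $O(\Gamma\theta^{1/4}|F_i|)$ to the sum in (b).
\end{enumerate}
\end{prop}

\begin{proof}
\noindent{\bf Step 1: Crowded pieces.}
Discard $F_i$ entirely if the average of $f'$ over $B(\lambda_i,10R_i)$ exceeds $\Gamma$. In that case $Mf'\gtrsim\Gamma$ on $B(\lambda_i,R_i)$. By Lemma~\ref{carl} and the weak type inequality, the discarded volume is $O(\|\F'\|/\Gamma)$.

Consider a remaining piece, rescaled so that $R_i=1$. Only radii $r\in[h-2,h+2]$ matter. For a neighbour with $h\ge1$ we have $\kappa\lesssim1$, and each sphere with such a radius has area $\gtrsim1$ inside $B(\lambda_i,10)$. Thus
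\begin{equation}\label{far}
\sum_{h\ge1}|S'_{i'}\cap[h-2,h+2]|\lesssim\Gamma.
\end{equation}
A neighbour with $h<1$ has $R'_{i'}\le2$ and $|S'_{i'}|\lesssim(\rho'_{\lambda'})^m$, where $\rho'_{\lambda'}\le h$. The balls $B(\lambda',\rho'_{\lambda'})$ are disjoint. Comparison with an integral gives, for $h_0\le1$ and $a\in\{1,2\}$,
\begin{equation}\label{near}
\sum_{h<h_0}\kappa^a|S'_{i'}|\lesssim\int_{|y|\le2h_0}|y|^{-a/2}dy\lesssim h_0^{m-a/2}.
\end{equation}

Together with (\ref{kbound}), these bounds finish the proof for $m\ge3$. For $m=2$ they prove (c) for $\theta>\theta_0$, where $\theta_0$ is a small absolute constant. As (c) implies (b), it remains to treat $m=2$ and $\theta\le\theta_0$. We will control the overlaps of depth $\theta^3$ by densities at the coarser scale $\theta^2$.

\medskip\noindent{\bf Step 2: Crowded directions.}
Fix $\theta\le\theta_0$ and a large absolute constant $C$. Let $f'_j$ be the sum of the indicators of those parts of the pieces of $\F'$ where the radial direction is within $C\theta$ of $\pm\omega_j$. Then $\sum_j\int f'_j\lesssim\|\F'\|$.

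For dyadic $w\in[\theta,1]$, put
$$\beta_w=\Gamma w\theta^{-1/4}.$$
Call a rectangle $\Pi$ of a grid $(j,R)$ \emph{$w$-heavy} if $\int_{C\Pi}f'_j>\beta_w|\Pi|$. For fixed $j$ the rectangles are dilates of each other, so the weak type inequality gives
\begin{equation}\label{heavy}
\sum_j\ \sum_{\Pi\text{ maximal }w\text{-heavy}}|\Pi|\lesssim\|\F'\|/\beta_w.
\end{equation}

For each piece $i$, divide $[R_i,2R_i)$ into intervals $I$ of length $\theta^2R_i$, with left endpoints $t_I$. The \emph{class} of $I$ is the least dyadic $w\in[\theta,1]$ such that $|S_i\cap I|\le w|I|$. Call the arc $j$ \emph{exposed} for $(i,I)$ if the rectangle of the grid $(j,R_i)$ containing $\lambda_i+t_I\omega_j$ is $w$-heavy, where $w$ is the class of $I$.

Let $Z_{i,I}$ be the union of the exposed arcs. Let $Z^*_{i,I}$ be the union of all arcs of the circle in which $Z_{i,I}$ has density greater than $1/2$, so that $|Z_{i,I}^*|\lesssim|Z_{i,I}|$. Remove from $F_i$ the points with radius in $I$ and direction in $Z^*_{i,I}$. Let $G_i$ be what remains after Step 1 and these removals, for all $I$ and all $\theta\le\theta_0$.

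\medskip\noindent{\bf Step 3: Proof of (a).}
Fix $\theta$ and a class $w$. The area removed is at most a constant times
\begin{equation}\label{lost}
\theta\sum_{(i,I,j)\text{ exposed}}R_i|S_i\cap I|.
\end{equation}
The heavy rectangle attached to $(i,I,j)$ lies in a maximal one, of some scale $\tilde R\ge R_i$. There are two cases.

\smallskip\noindent{\it Case 1: $\tilde R>\theta^{-3}R_i$.} The maximal rectangle $\Pi$ has short side at least $4R_i$, so $B(\lambda_i,R_i)\subset3\Pi$. Let $g$ be the sum of the functions $\one_{3\Pi}$ over the rectangles in (\ref{heavy}). By Lemma~\ref{carl}, this case contributes
$$\lesssim\theta\int g\lesssim\theta\|\F'\|/\beta_w\le\theta^{1/4}\|\F'\|/\Gamma.$$

\smallskip\noindent{\it Case 2: $\tilde R\le\theta^{-3}R_i$.} Fix $R_i=R$. Let $\Omega_R$ be the sum of the areas of the rectangles in (\ref{heavy}) with scale in $[R,\theta^{-3}R]$, and let $m_R$ be the total area of the pieces of scale $R$.

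Rescale so that $R=1$. Let $\nu$ give mass $|S_i\cap I|$ to the point $(\lambda_i,t_I)$ for each $I$ of class $w$. In a ball of radius $u\ge\theta^2$, the centres with $\rho_\lambda\le u$ contribute $O(u^2)$ in total. There are $O(1)$ other centres, and each contributes $O(wu)$. So Lemma~\ref{planks} applies, with $\theta^3\#\mathcal P\le\Omega_R$. The contribution to (\ref{lost}) is
$$\lesssim\theta^{-\varepsilon}(w\Omega_R)^{1/6}m_R^{5/6},$$
and this bound is unchanged by undoing the rescaling. By (\ref{heavy}), $\sum_R\Omega_R\lesssim\log(1/\theta)\|\F'\|/\beta_w$. H\"older's inequality bounds the sum over $R$ by a constant times
$$\theta^{-2\varepsilon}(\theta^{1/4}\|\F'\|/\Gamma)^{1/6}\|\F\|^{5/6}.$$

Take $\varepsilon=1/100$. Summing over the $O(\log(1/\theta))$ classes, and then over $\theta$, proves (a).

\medskip\noindent{\bf Step 4: Proof of (c).}
Fix $i$ and $\theta$, with $R_i=1$, and write $\lambda=\lambda_i$. By (\ref{kbound}) and (\ref{near}), the neighbours with $h<4\theta^2$ contribute $O(\theta^{3/2}|F_i|)$. For any other neighbour, write $R'=R'_{i'}$. Since $h-2\le2R'$ and $R'\le h+2$, we have $\kappa\gtrsim1$ and $\kappa\theta\le1$.

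Fix an interval $I$, of class $w$. For $e=\pm(\lambda'-\lambda)/h$, put $r_e(t)=|\lambda+te-\lambda'|$. These are the two numbers $|h-t|$ and $h+t$. Call $(i',e)$ \emph{active} if some $x\in G_i\cap F'_{i'}$ has $t\in I$ and $|r-r_e(t)|\le8\theta^3$. For an active pair, put
$$\ell=\big|S'_{i'}\cap[r_e(t_I)-2\theta^2,\ r_e(t_I)+2\theta^2]\big|.$$
By (\ref{kbound}) and Fubini's theorem, the points of this kind with depth greater than $\theta^3$ have area
\begin{equation}\label{pair}
\lesssim\kappa\theta^{-3/2}\,\ell\,\min(|S_i\cap I|,\theta^3)\lesssim\theta^{-1/2}w^{-1}|S_i\cap I|\,\kappa\ell.
\end{equation}
In the last step we used that either $w=\theta$ or $|S_i\cap I|>w\theta^2/2$. We claim that
\begin{equation}\label{claim}
\sum_{(i',e)\text{ active}}\kappa\ell\lesssim\beta_w\theta.
\end{equation}
Given this, the sum of (\ref{pair}) is $O(\Gamma\theta^{1/4}|S_i\cap I|)$, and (c) follows by summing over $I$.

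For an active pair, let $J$ be the arc of directions within angle $\kappa\theta$ of $e$. By (\ref{cos}), the direction of the point $x$ is within $O(\kappa\theta^{3/2})$ of $e$, so it lies in $J$. It is not in $Z^*_{i,I}$. Therefore at least half of $J$ lies outside $Z_{i,I}$.

Let $\omega\in J$ lie in the arc $j$. Put $y=\lambda+t_I\omega$, and let $\Pi$ be the rectangle of the grid $(j,1)$ containing $\lambda+t_I\omega_j$. By (\ref{cos}),
$$\big||y-\lambda'|-r_e(t_I)\big|\lesssim h\kappa^2\theta^2/R'=\theta^2.$$
Also, the sine of the angle between $y-\lambda'$ and $\omega$ is $O(h\kappa\theta/R')=O(\theta)$. So each circle about $\lambda'$ whose radius is counted in $\ell$ passes within $O(\theta^2)$ of $y$, with normal within $O(\theta)$ of $\pm\omega_j$. Its radius is at least $1$. For $C$ large it therefore has an arc of length $\theta$ inside $C\Pi$, along which the normal is within $C\theta$ of $\pm\omega_j$. Thus $i'$ contributes at least $\theta\ell$ to $\int_{C\Pi}f'_j$.

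If $\omega\notin Z_{i,I}$, then $\Pi$ is not $w$-heavy, and so
$$\sum_{(i',e)\text{ active}:\ \omega\in J}\theta\ell\le2\beta_w\theta^3.$$
Integrating over $\omega\notin Z_{i,I}$ gives $\sum\kappa\theta\cdot\theta\ell\lesssim\beta_w\theta^3$, which is (\ref{claim}).
\end{proof}

\subsection{Two Consequences}
The first is that, for every packed family and $1\le p<9/8$,
\begin{equation}\label{Lp}
\int f^p\lesssim_p\|\F\|.
\end{equation}
Theorem~\ref{geom} follows from this by monotone convergence.

\begin{proof}[Proof of (\ref{Lp})]
Apply Proposition~\ref{prune} with $\F'=\F$, and let $g=\sum\one_{G_i}$. Distinct pieces with the same centre are disjoint. If two pieces with different centres meet, one is a neighbour of the other. So $\int g^2\lesssim\Gamma\|\F\|$. For $K\ge1$ we get
$$\int_{f>K}f\le\int(f-g)+\|g\|_2\,|\{f>K\}|^{1/2}\lesssim\big(\Gamma^{-1/6}+(\Gamma/K)^{1/2}\big)\|\F\|.$$
The choice $\Gamma=K^{3/4}$ gives $O(K^{-1/8}\|\F\|)$. Sum over dyadic $K$.
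\end{proof}

The second consequence will give full measure. The function $f$ is a superposition of uniform probability measures $\sigma_{\lambda,t}$ on spheres. For $0<\delta\le1$, let $f^\delta$ be obtained by replacing each $\sigma_{\lambda,t}$ with the average $\sigma^\delta_{\lambda,t}$ of the measures $\sigma_{\lambda,t'}$ over $t'\in[t,(1+\delta)t]$. This average has density $O_\delta(t^{-m})$ and is supported in the closed ball of radius $2t$ about $\lambda$.

\begin{prop}\label{decor}
For all $K\ge1$ and $\eta>0$ there is $\delta\in(0,1]$ with the following property. If every radius occurring in $\F'$ is at least $8$ times every radius occurring in $\F$, then
$$\int\min(f,K)\min(f',K)\le(1+\eta)\int f^\delta f'+\eta(\|\F\|+\|\F'\|).$$
\end{prop}

\begin{proof}
Let $t\le t'\le(1+\delta)t$ and $r\ge8t$.

Suppose that $m\ge3$. In the triangle with vertices $\lambda,\lambda',x$, let $\gamma$ be the angle at $\lambda'$. It is acute, it increases with $t$, and $t\sin\varphi=r\sin\gamma$. By (\ref{ker}), $t^{m-2}k(t,h,r)$ is non-decreasing in $t$ for $t\le r$. Hence $\int ff'\le(1+\delta)^{m-2}\int f^\delta f'$, which suffices.

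Suppose that $m=2$. Every piece of $\F'$ that meets $F_i$ is a neighbour of $i$. With $g=\sum\one_{G_i}$ as in Proposition~\ref{prune}, the left side is at most $\int gf'+K\int(f-g)$. Choose $\Gamma$ so that the second term is at most $\frac\eta2(\|\F\|+\|\F'\|)$. By (c), choose $\tau_0>0$ so that the points of depth at most $\tau_0$ contribute at most $\frac\eta2\|\F\|$ to $\int gf'$.

At the other points, $t-|r-h|\ge\tau_0t/2$. By Heron's formula,
$$k(t,h,r)=2c_2r\,\big(t^2-(r-h)^2\big)^{-1/2}\big((r+h)^2-t^2\big)^{-1/2}.$$
So $k(t,h,r)\le(1+6\delta/\tau_0)^{1/2}k(t',h,r)$ there. Choose $\delta$ small.
\end{proof}

\section{Actions That Have $s$STP}

\noindent{\bf Proof of Theorem~\ref{main}}

\begin{proof}
We build a sequence of non-negative functions that record hits at later and later times, and show that it has a positive constant as a weak limit.

The left side of (\ref{H}) is an invariant function, so it exceeds some constant $c>0$ almost everywhere. Replace $X$ by its product with the Bernoulli shift on $[0,1]^{\ZZ^m}$. This preserves ergodicity and affects neither the hypothesis nor the conclusion. For every $L$, the space is now, up to a null set, a countable disjoint union of measurable sets $P$ with $T^qP\cap P=\emptyset$ for $0<|q|\le L$.

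\medskip\noindent{\bf Step 1: Selecting centres.}
Fix $n$. Omitting the terms $Q<n$ changes $V$ by a bounded amount. So there is $n'$ such that
$$V_n(y)=\sum_{n\le Q\le n',\ y\in A_Q}Q^{m-1}$$
satisfies
\begin{equation}\label{half}
\mu\{x:V_n(T^qx)>c|q|^m\text{ for some }q\}\ge1/2.
\end{equation}
Let $S(y)$ be the union of the intervals $[Q+\frac14,Q+\frac34]$ over the same values of $Q$. Let $\rho(y)^m$ be the volume of $\{v\in\RR^m:|v|\in S(y)\}$. Then $\rho^m\asymp V_n$, and $\rho$ takes finitely many values.

Run Vitali's greedy selection on the balls $B(q,\rho(T^qx))$. Treat the positive values of $\rho$ in decreasing order. For each value, treat the sets $P$ above one after another, with $L=2\max\rho$. This produces a measurable set $Y_n$ such that, for almost every $x$:
\begin{itemize}
\item the balls with $T^qx\in Y_n$ are pairwise disjoint;
\item every non-empty ball $B(q,\rho(T^qx))$ meets one of them whose radius is at least as large.
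\end{itemize}

Put $a_n=\int_{Y_n}\rho^m\,d\mu$. Disjointness gives $a_n\lesssim1$. If $x$ lies in the set (\ref{half}), there is $q$ with $T^qx\in Y_n$ and $|q|\lesssim_c\rho(T^qx)$. As $\rho\gtrsim1$ on $Y_n$, the set of such $x$ has measure $O_c(a_n)$. Hence $a_n\asymp_c1$.

\medskip\noindent{\bf Step 2: Weak limits.}
Let $\tilde X$ be the suspension, that is, the quotient of $X\times\RR^m$ by $(x,u+q)\sim(T^qx,u)$. It carries a probability measure and an ergodic $\RR^m$-action $\tilde T^v$, given by translation in $u$. Define a bounded function on $\tilde X$ by
$$f_n(x,u)=\#\{q\in\ZZ^m:\ T^qx\in Y_n,\ |u-q|\in S(T^qx)\}.$$
Then $\int f_n=a_n$. For fixed $x$, the terms with $q$ in a large cube form a packed family. Define $f_n^\delta$ by thickening these spheres as before.

The radii are bounded for fixed $n$, so inequalities for packed families pass to $\tilde X$ by Calder\'on's transference~\cite{Cal}: apply them in a cube, integrate over $x$, divide by the volume, and let the cube grow.

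Fix $p\in(1,9/8)$. By (\ref{Lp}), the $f_n$ are bounded in $L^p(\tilde X)$. Pass to a subsequence along which $f_n\to g$ weakly in $L^p$, and $\min(f_n,K)\to g_K$ weak-$*$ in $L^\infty$ for every $K\in\NN$. Then $a:=\int g=\lim a_n>0$. By uniform integrability, $g_K$ increases to $g$.

\medskip\noindent{\bf Step 3: The limit is constant.}
We first show that, for each $\delta$,
\begin{equation}\label{mean}
\int f_n^\delta\phi\to a\int\phi\qquad\text{for all }\phi\in L^p(\tilde X).
\end{equation}
On $\RR^m$, the average of $|\phi|$ against $\sigma_{\lambda_i,t}^\delta$, for $t\in S_i$, is $O_\delta(\inf_{B(\lambda_i,R_i)}M\phi)$. Lemma~\ref{carl}, transference and Wiener's maximal ergodic theorem therefore give $|\int f_n^\delta\phi|\lesssim_\delta\|\phi\|_p$, uniformly in $n$.

Statement (\ref{mean}) holds for constants. It also holds for $\phi=\phi_0\circ\tilde T^v-\phi_0$ with $\phi_0$ bounded, because translation by $v$ changes $\sigma^\delta_{\lambda,t}$ by $o(1)$ in $L^1$ as $t\to\infty$. By ergodicity these functions span a dense subspace of $L^p$. This proves (\ref{mean}).

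Now fix $K$ and $\eta$, and take $\delta$ from Proposition~\ref{decor}. For fixed $n$ and large $l$,
$$\int\min(f_n,K)\min(f_l,K)\le(1+\eta)\int f_n^\delta f_l+\eta(a_n+a_l).$$
Let $l\to\infty$ and then $n\to\infty$, using (\ref{mean}) with $\phi=g$. We obtain
$$\int g_K^2\le(1+\eta)a^2+2\eta a.$$
Letting $\eta\to0$ and $K\to\infty$ gives $\int g^2\le a^2=(\int g)^2$. So $g=a$ almost everywhere.

\medskip\noindent{\bf Step 4: Conclusion.}
Let $Z$ be the set of $x$ such that $T^qx\notin A_{\langle q\rangle}$ whenever $\langle q\rangle\ge n_0$. If $|u|<\frac14$ and $|u-q|\in[Q+\frac14,Q+\frac34]$, then $\langle q\rangle=Q$. Hence $f_n$ vanishes on $Z\times B(0,\frac14)$ for all $n\ge n_0$. So does the weak limit $a>0$, and therefore $\mu(Z)=0$. As $n_0$ is arbitrary, $\{A_Q\}$ is BC.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{equiv}}

\begin{proof}
Assume $s$MSTP, and let $r$ satisfy (\ref{div}). We may replace $r_Q$ by $\min(r_Q,r_0)$, where $\mu(B(z,r_0))>0$, since (\ref{div}) still holds. Put
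$$U(t)=\sum_{Q:\ r_Q>t}Q^{m-1},\qquad r_Q^*=\inf\{t\ge0:U(t)<Q^m\}.$$
The sequence $r^*$ is non-increasing. The function $U$ is non-increasing and right-continuous, with values in $\{0,1,\dots,\infty\}$. Hence $r_Q^*>t$ if and only if $U(t)\ge Q^m$, and so
$$\sum_{Q:\ r^*_Q>t}Q^{m-1}\asymp U(t).$$

Write $\mu(B(z,t))^s=\nu([0,t))$ for a measure $\nu$. The series (\ref{div}) equals $\int U\,d\nu$, and it therefore diverges for $r^*$ as well. So $\{B(z,r_Q^*)\}$ is BC.

For the targets $A_Q=B(z,r_Q)$ we have $V(y)=U(\operatorname{dist}(y,z))$, which is at least $Q^m$ on $B(z,r^*_Q)$. Thus (\ref{H}) holds, and Theorem~\ref{main} applies.
\end{proof}

The proof shows more: for an ergodic action and any bounded radius sequence, if the rearranged sequence $r^*$ gives a BC sequence, then so does $r$. Every sufficient condition for monotone targets, such as that of~\cite{KN}, thus yields one for arbitrary radius sequences.

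\section{Toral Translations That Have $s$STP}

\begin{prop}\label{yes}
If $m\ge2$ and (iii) holds, then $T_\alpha$ has $s$STP.
\end{prop}

\begin{proof}
The action is ergodic, since $\alpha^{\mathsf T}k\notin\ZZ^m$ for $k\ne0$. We use the following transference lemma (\cite[Ch.~V, Theorem XVII]{Ca}, \cite[Lemma 3]{BL}). There is $C=C(m,d)$ such that, if $\|\alpha^{\mathsf T}k\|\ge C/L$ for all $0<|k|\le Y$, then every $y\in\TT^d$ satisfies $\|y+\alpha q\|\le C/Y$ for some $|q|\le L$. By (iii), every orbit therefore visits $B(z,2^{-j})$ at some time $|q|\le L_j:=C_\alpha2^{jds/m}$, where $C_\alpha\ge1$.

Let $r$ satisfy (\ref{div}). We may assume that $r_Q\le1$. Put
$$U_j=\sum_{Q:\ r_Q\ge2^{-j}}Q^{m-1}.$$
Then $V\ge U_j$ on $B(z,2^{-j})$, and $\sum_jU_j/L_j^m=\infty$. In particular $U_j\to\infty$. Let
$$E_n=\{x:V(T^qx)\ge\max(n,|q|^m)\text{ for some }q\}.$$
If (\ref{H}) fails almost everywhere, then $V$ is finite almost everywhere by recurrence, and $\mu(E_n)\to0$. By Theorem~\ref{main}, it suffices to bound $\mu(E_n)$ from below.

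Fix a small $\varepsilon>0$ and a large integer $b$. Put $\delta_j=\min(U_j/L_j^m,\varepsilon)$ and $\rho_j=\delta_j^{1/m}L_j$. The sequence $\rho_j$ is non-decreasing and tends to infinity, and $\sum\delta_j=\infty$. Choose a finite set $J$ of indices, all in one residue class modulo $b$, such that $\rho_j^m\ge n$ on $J$ and
$$\varepsilon\le\sum_{j\in J}\delta_j\le2\varepsilon.$$

Fix $x$. For $j\in J$, choose within distance $L_j$ of each point of $\lceil4L_j\rceil\ZZ^m$ a time $\lambda$ with $T^\lambda x\in B(z,2^{-j})$. These times form a $2L_j$-separated set $\Lambda_j$ of density $\asymp L_j^{-m}$. Delete from $\Lambda_i$ the points within distance $2\rho_j$ of $\Lambda_j$ for some $j>i$ in $J$. The deleted points have upper density
$$\lesssim\sum_{j\in J,\ j>i}L_j^{-m}(1+\rho_j/L_i)^m\lesssim L_i^{-m}(2^{-bds}+\varepsilon).$$
For suitable $\varepsilon$ and $b$, independent of $n$, this is at most half the density of $\Lambda_i$.

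The balls $B(\lambda,\rho_j)$ about the remaining points are pairwise disjoint. Their integer points $v$ thus have lower density $\gtrsim\sum_{j\in J}\delta_j\ge\varepsilon$, and each of them satisfies $T^vx\in E_n$. By the ergodic theorem, $\mu(E_n)\gtrsim\varepsilon$.
\end{proof}

\section{Open Questions}

Theorem~\ref{equiv} holds for round shells and fails for cubical ones. Does it hold for every norm whose unit sphere is smooth with positive curvature? Our targets are constant on shells of width one. For which $m$ does Theorem~\ref{tori} survive if they may depend on the exact value of $|q|$, with the shells weighted by their numbers of lattice points?

Condition (\ref{H}) is sufficient for arbitrary targets, but we know it to be necessary only for decreasing ones. Is there an exact criterion for an arbitrary matrix and an arbitrary radius sequence? Finally, we have not optimized the exponent $9/8$. Does Theorem~\ref{geom} hold in the plane for all $p<2$?

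\end{document}
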